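# Power-Law Temperature Profiles of the Harmonic Chain at Arbitrary Coupling to Phonon Reservoirs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the stationary state of the quantum harmonic chain depends on the spectral densities of its two reservoirs, with no expansion in the coupling and no Markovian approximation. The temperature profile is obtained uniformly in the chain length, up to a remainder exponentially small in the distance from the ends. For identical reservoirs, the exponential boundary layer of the Ohmic case occurs if and only if the spectral density is an odd analytic function at zero frequency. Otherwise the layer has a power-law tail, whose exponent, amplitude and shape across the chain we give in closed form. With sub-Ohmic reservoirs the temperature rises from the hot side to the cold side along the whole chain, apart from a bounded number of sites at each end. When the spectral exponents differ by $\delta$, the profile bends toward the temperature of the reservoir with the larger exponent for $0<\delta<2$, and away from it for $2<\delta<4$. We also obtain the finite-size correction to the energy flux and a universal bound on the classical temperature inversion.

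## I. INTRODUCTION

The modes of a harmonic chain do not exchange energy, so its stationary state is decided at the contacts. Rieder, Lebowitz and Lieb (RLL) solved the classical chain with white-noise reservoirs [1]. They found a ballistic flux, a flat interior and an exponentially decaying boundary layer. The layer is inverted: from the second particle on, the chain is colder than the bulk on the hot side and hotter on the cold side. Zürcher and Talkner treated the quantum chain with Ohmic reservoirs [2].

Saito, Takesue and Miyashita (STM) asked what changes for a spectral density proportional to $\omega^\alpha$ [3]. From a second-order Markovian master equation they obtained the profile and the flux in the weak-coupling limit. They also made two numerical observations. First, when the two exponents differ, both ends of the profile bend toward the temperature of the reservoir with the larger exponent. Second, for identical reservoirs at one finite coupling, the inversion at the second particle disappears above $\alpha\simeq1.04$. As they point out, their equation is not justified at finite coupling.

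Exact frequency integrals for the correlations of any finite harmonic network are now available [4,5], and they confirm the weak-coupling form of the profile [5]. For Ohmic reservoirs, the long-chain limit has been evaluated for the flux [6,7] and for the bulk temperature [8]. The master equation has been solved in closed form in the Ohmic case, and by a recursion in the coupling for other exponents [9]. Exponentially correlated noise has been simulated [10], and chains driven by active reservoirs have been solved and again show exponential boundary layers [11]. To our knowledge, the boundary layer for a general exponent at finite coupling has not been determined.

In this paper we determine it for the full Hamiltonian of the chain and the reservoirs. For example, take two identical reservoirs with spectral density $g\omega^\alpha$ at low frequency, and put $M=N+1$ and $\xi=n/M$. We prove that $\langle p_n^2\rangle$ differs from its bulk value by

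$$
-\frac{T_L-T_R}{\pi}\,g\cos\frac{\pi\alpha}{2}\,
\frac{\Gamma(\alpha+2)}{(2M)^{\alpha+2}}
\left[\zeta(\alpha+2,\xi)-\zeta(\alpha+2,1-\xi)\right]
\tag{1.1}
$$

to leading order in the distance from the nearer end. Here $\zeta$ is the Hurwitz zeta function. This holds for every $g>0$ and all positive temperatures, classically and quantum mechanically.

The bulk values that appear below are those given by averaging over the fast phase, as in Refs. [6,8]. Our contribution is the control of the terms that this averaging discards. We sum the multiple reflections and move the integral to imaginary frequency, a device borrowed from the theory of the Casimir force [12]. Contours in the complex wave number were used for the Ohmic flux in Ref. [7].

Section II defines the model. Section III derives representations of the profile and the flux. Section IV extracts their dependence on the types of reservoirs. Section V treats the first sites of a long chain and makes contact with the weak-coupling theory. Section VI contains a summary and discussion.

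## II. THE PHONON RESERVOIRS

### A. Model

We set the mass, the spring constant and $k_B$ to one, and take

$$
H_{\rm tot}=\sum_{n=1}^N\frac{p_n^2}{2}+\sum_{n=0}^N\frac{(x_{n+1}-x_n)^2}{2}
+\sum_{a=L,R}\sum_j\left[\frac{P_{aj}^2}{2}+\frac{\nu_{aj}^2}{2}\Big(Y_{aj}-\frac{c_{aj}X_a}{\nu_{aj}^2}\Big)^2\right],
\tag{2.1}
$$

with $x_0=x_{N+1}=0$, $X_L=x_1$ and $X_R=x_N$. This is the setting of STM with the standard counterterm. The spectral density $I_a(\omega)=\frac\pi2\sum_jc_{aj}^2\nu_{aj}^{-1}\delta(\omega-\nu_{aj})$ includes the coupling constant.

In the continuum limit we assume that $I_a$ is positive and continuously differentiable on $(0,\infty)$, and that $\int_0^\infty I_a\,d\omega/[\omega(1+\omega^2)]<\infty$. In the phonon band $0<\omega\le2$ and slightly beyond it, we assume

$$
I_a(\omega)=g_a\,\omega^{\alpha_a}f_a(\omega),\qquad g_a,\alpha_a>0,\qquad f_a(0)=1,
\tag{2.2}
$$

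with $f_a$ analytic in a complex neighborhood of $[0,2]$. This covers pure powers with $0<\alpha<2$, the Drude form, and every $\alpha>0$ with an exponential or Gaussian cutoff.

Each reservoir enters through its self-energy

$$
\Sigma_a(\omega)=\frac{2\omega^2}{\pi}\int_0^\infty\frac{I_a(\nu)\,d\nu}{\nu(\nu^2-\omega^2)},\qquad \mathrm{Im}\,\omega>0 .
\tag{2.3}
$$

This function extends continuously to $\omega>0$, where $\mathrm{Im}\,\Sigma_a=I_a$. On the imaginary axis $\Sigma_a(is)=-\psi_a(s)\le0$, and $\psi_a=o(s^2)$ as $s\to\infty$.

Moreover, $\Sigma_a\to0$ as $\omega\to0$ in the closed first quadrant. To see this, turn an initial piece of the integration path onto the ray $\arg\nu=-\pi/4$, where $|\nu^2-\omega^2|^2\ge|\nu|^4+|\omega|^4$. This bounds $|\Sigma_a|$ by a constant times $|\omega|^2[1+\int_0^1y^{\alpha_a-1}dy/(y^2+|\omega|^2)]$, which tends to zero.

### B. Stationary state

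Let $K$ be the force matrix of the chain, with $2$ on the diagonal and $-1$ next to it, and let

$$
G(\omega)=\left[K-\omega^2-\Sigma_Le_1e_1^{\sf T}-\Sigma_Re_Ne_N^{\sf T}\right]^{-1}.
$$

The inverse exists throughout the closed first quadrant. In the interior the bracket has negative definite imaginary part, and on the imaginary axis it is positive definite. For $\omega>0$, a null vector must vanish at site 1 because $I_L,I_R>0$, and then it vanishes everywhere.

Eliminating the reservoirs gives exact linear Langevin equations. Their stationary solution [4,5] yields

$$
\Theta_n\equiv\langle p_n^2\rangle=\int E_L\,d\mu_n^L+\int E_R\,d\mu_n^R,
\tag{2.4}
$$

$$
d\mu_n^L=\frac2\pi\,\omega I_L|G_{n1}|^2d\omega,\qquad
d\mu_n^R=\frac2\pi\,\omega I_R|G_{nN}|^2d\omega,
$$

and the energy flux from left to right is

$$
J_N=\frac1{2\pi}\int_0^\infty\mathcal T\,\Delta E\,d\omega,\qquad \mathcal T=4I_LI_R|G_{1N}|^2 .
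\tag{2.5}
$$

Here $E_a=(\hbar\omega/2)\coth(\hbar\omega/2T_a)$ with $T_a>0$, and $\Delta E=E_L-E_R$. We write $\Delta T=T_L-T_R$, so that $|\Delta E|\le|\Delta T|$ at real frequencies. In the classical case $E_a=T_a$, and $\Theta_n$ is the local temperature. Equations (2.4) and (2.5) are the only results we take from the literature on this model.

Throughout, $M=N+1$, and $D=\min(n,M-n)$ is the distance from the nearer wall. The constants $c,C,D_0>0$ may depend on $I_a$, $T_a$ and $\hbar$, but never on $n$ or $N$.

### C. Contribution of high frequencies

The element $G_{nn}$ is a Stieltjes function of $\omega^2$, is continuous up to the real axis, and satisfies $s^2G_{nn}(is)\to1$. Hence

$$
G_{nn}(is)=\int\frac{d\mu_n(\nu)}{\nu^2+s^2},\qquad
d\mu_n=\frac2\pi\,\omega\,\mathrm{Im}\,G_{nn}\,d\omega=d\mu_n^L+d\mu_n^R,
$$

and $\mu_n$ is a probability measure.

Put $G^0=(K+s^2)^{-1}$. Since $K$ is tridiagonal, $G^0_{n1}=O(s^{-2n})$ and $G^0_{nN}=O(s^{-2(M-n)})$ as $s\to\infty$. The resolvent identity then gives

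$$
0\le G^0_{nn}-G_{nn}(is)\le\psi_L(G^0_{n1})^2+\psi_R(G^0_{nN})^2=o(s^{2-4D}).
$$

We compare the expansions in $s^{-2}$ order by order, using monotone convergence at each step. This shows that $\int\nu^{2j}d\mu_n=(K^j)_{nn}\le4^j$ for $j\le2D-2$. Therefore, for $\Omega>2$ and $D\ge2$,

$$
\int_\Omega^\infty\nu^2\,d\mu_n\le\Omega^2(2/\Omega)^{4D-4}.
\tag{2.6}
$$

Frequencies above $\Omega$ thus contribute $O(e^{-cD})$ to Eq. (2.4).

## III. ENERGY TRANSPORT AT ARBITRARY COUPLING

### A. Reflection at the contacts

We write $\omega=2\sin(k/2)$ and $z=e^{ik}$. The half-strip $0\le\mathrm{Re}\,k\le\pi$, $\mathrm{Im}\,k\ge0$ is mapped onto the first quadrant of $\omega$. Its bottom is the band. Its right side, $k=\pi+i\kappa$, gives $\omega=2\cosh(\kappa/2)$. Its left side, $k=i\kappa$, gives $\omega=is$ with $s=2\sinh(\kappa/2)$.

The wave $\phi_n=z^{-n}+r_Lz^n$ obeys the left boundary condition $\phi_0=\Sigma_L\phi_1$, and $\chi_n=z^{n-M}+r_Rz^{M-n}$ obeys the right one, when

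$$
r_a=-\frac{1-\Sigma_a/z}{1-\Sigma_az}.
$$

Put $u=r_Lz^{2n}$, $v=r_Rz^{2(M-n)}$ and $P=uv$. For $n\le n'$ we have $G_{nn'}=\phi_n\chi_{n'}/W$, with the Wronskian $W=(z^{-1}-z)z^{-M}(1-P)$. In particular,

$$
G_{nN}=\frac{z^{M-n}(1+u)}{(1-\Sigma_Rz)(1-P)},\qquad
G_{nn}=\frac{i(1+u)(1+v)}{2\sin k\,(1-P)},
\tag{3.1}
$$

$$
G_{1N}=\frac{-2i\,z^M\sin k}{(1-\Sigma_Lz)(1-\Sigma_Rz)(1-P)}.
\tag{3.2}
$$

For real $\omega$, the function $\tilde\Sigma_a=\Sigma_a-2iI_a$ equals $\Sigma_a^*$. By Eq. (2.2) it continues analytically to nearby complex frequencies. We define

$$
Q_a=(1-\Sigma_az)(1-\tilde\Sigma_a/z),\qquad \tau_a=\frac{4I_a\sin k}{Q_a}.
$$

Multiplying out gives $1-\tau_a=(1-\Sigma_a/z)(1-\tilde\Sigma_az)/Q_a$. Hence

$$
1-\tau_a=|r_a|^2\ \text{ in the band},\qquad 1-\tau_a=r_a/r_a^*\ \text{ above the band}.
\tag{3.3}
$$

In the band, $\tau_a$ is the probability that reservoir $a$ absorbs an incident phonon. We also define

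$$
w_a=\frac{\tau_a}{\tau_L+\tau_R-\tau_L\tau_R},\qquad
t=\tau_Lw_R=\tau_Rw_L=w_L+w_R-1 .
\tag{3.4}
$$

Let $\mathcal R$ be the rectangle $0\le\mathrm{Re}\,k\le\pi$, $0\le\mathrm{Im}\,k\le\kappa_0$. For small $\kappa_0$, independent of $N$, the functions $r_a$, $1/Q_a$, $w_a$ and $E_a$ are continuous on $\mathcal R$ and analytic inside it. For $E_a$ this holds because $T_a>0$. For $r_a$ and $1/Q_a$ it holds because $Q_a=|1-\Sigma_az|^2>0$ on $[0,\pi]$.

For $w_a$, put $j_a=I_a/Q_a$, so that $w_a=j_a/(j_L+j_R-4j_Lj_R\sin k)$. The denominator is positive on $(0,\pi]$. Near $k=0$ it equals $(g_Lk^{\alpha_L}+g_Rk^{\alpha_R})[1+o(1)]$, which has no zero for small $k\ne0$, and $w_a$ has a limit at $k=0$. Compactness then gives the claim.

### B. The weight of one reservoir

The density of $\mu_n^R$ is a squared modulus that oscillates more and more rapidly as $N$ grows. We now express it through the real part of an analytic function. Define

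$$
\Psi_1=(w_Ru+1-w_L)\,\frac{v(1+u)}{1-P},
$$

$$
\Psi=w_Ru+\Psi_1=\frac{w_R\,u(1+v)+(1-w_L)\,v(1+u)}{1-P}.
\tag{3.5}
$$

By Eq. (3.1), the ratio $(1+u)/(1-P)$ is a regular multiple of $G_{nN}$. Therefore $\Psi$ and $\Psi_1$ are continuous on $\mathcal R$, including the corners, and analytic inside it. Note also that $1-w_L=w_R(1-\tau_L)$.

In the band we have $\omega\,d\omega=\sin k\,dk$ and $\tau_R=w_R(1-|P|^2)$. Equation (3.3) gives $\Psi_1=w_R|1+u|^2P/(1-P)$. Hence

$$
\begin{aligned}
d\mu_n^R&=\frac{\tau_R|1+u|^2}{|1-P|^2}\,\frac{dk}{2\pi}
=\left[w_R|1+u|^2+2\,\mathrm{Re}\,\Psi_1\right]\frac{dk}{2\pi}\\
&=\left[w_R(2-\tau_L)+2\,\mathrm{Re}\,\Psi\right]\frac{dk}{2\pi}.
\end{aligned}
\tag{3.6}
$$

On the right side of $\mathcal R$, $z$ is real, and Eq. (3.3) gives $w_R=u^*\,\mathrm{Im}\,v/\mathrm{Im}\,P$. Thus $w_Ru$ is real, and

$$
\Psi_1=\frac{\mathrm{Im}\,v}{\mathrm{Im}\,P}\,|1+u|^2\frac{P}{1-P},\qquad
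\mathrm{Im}\,\Psi=\mathrm{Im}\,\Psi_1=\frac{|1+u|^2\,\mathrm{Im}\,v}{|1-P|^2}.
$$

On this side $\mathrm{Im}\,r_a=-2I_a\sinh\kappa/|1-\Sigma_az|^2$, so $\mathrm{Im}\,\Psi=-2I_R|G_{nN}|^2\sinh\kappa$. Since $\omega\,d\omega=\sinh\kappa\,d\kappa$ and $dk=i\,d\kappa$, we obtain

$$
d\mu_n^R=\frac1\pi\,\mathrm{Re}(\Psi\,dk)=\frac1\pi\,\mathrm{Re}(\Psi_1\,dk).
\tag{3.7}
$$

The same analytic function therefore describes the oscillating part in the band and the whole weight just above it. This is why the upper band edge will produce no power law.

### C. Kinetic energy of a particle

Take $\Omega=2\cosh(\kappa_0/2)$. By Eqs. (2.6), (3.6) and (3.7),

$$
\int E_R\,d\mu_n^R=\int_0^\pi E_Rw_R(2-\tau_L)\frac{dk}{2\pi}
+\frac1\pi\,\mathrm{Re}\int E_R\Psi\,dk+O(e^{-cD}),
$$

where the second integral runs along $0\to\pi\to\pi+i\kappa_0$. By Cauchy's theorem we may use the path $0\to i\kappa_0\to\pi+i\kappa_0$ instead. On the top side $|u|,|v|\le Ce^{-2\kappa_0D}$, so that side contributes $O(e^{-cD})$ for $D\ge D_0$.

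On the left side $E_a$ is real, and

$$
r_a=-\frac{1+\psi_ae^{\kappa}}{1+\psi_ae^{-\kappa}}\equiv-e^{2\kappa\ell_a(\kappa)},\qquad 0\le\ell_a<1 .
$$

Put $p=n-\ell_L$, $q=M-n-\ell_R$, and

$$
F(p,q)=\frac{e^{-2\kappa p}\,(1-e^{-2\kappa q})}{1-e^{-2\kappa(p+q)}},\qquad 0\le F(p,q)\le e^{-2\kappa p}.
$$

Then $u=-e^{-2\kappa p}$ and $v=-e^{-2\kappa q}$, and Eq. (3.5) gives $\mathrm{Im}\,\Psi=F(q,p)\,\mathrm{Im}\,w_L-F(p,q)\,\mathrm{Im}\,w_R$.

The term of the left reservoir is the mirror image, under which this expression changes sign. Adding the two terms, we arrive at

$$
\boxed{\;\Theta_n=\Theta_b+\frac1\pi\int_0^{\kappa_0}\Delta E(is)\,
\big[F(q,p)\,\mathrm{Im}\,w_L-F(p,q)\,\mathrm{Im}\,w_R\big]\,d\kappa+O(e^{-cD})\;}
\tag{3.8}
$$

for all $N$ and all sites with $D\ge D_0$. Here $w_a$ is evaluated at $k=i\kappa$, and the bulk value is

$$
\Theta_b=\frac1{2\pi}\int_0^\pi\left[E_L+E_R+\frac{\tau_L-\tau_R}{\tau_L+\tau_R-\tau_L\tau_R}\,\Delta E\right]dk .
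\tag{3.9}
$$

### D. Energy flux

In the band, Eq. (3.2) gives

$$
\mathcal T=\frac{\tau_L\tau_R}{|1-P|^2}=t+2\,\mathrm{Re}\,\frac{tP}{1-P}.
$$

On the right side of $\mathcal R$ it gives $\mathcal T=4\,\mathrm{Im}\,u\,\mathrm{Im}\,v/|1-P|^2$. There $t=-2i\,\mathrm{Im}\,u\,\mathrm{Im}\,v/\mathrm{Im}\,P$, so $\mathcal T=2\,\mathrm{Re}[tP/(1-P)]$. The function $t/(1-P)$ is regular on $\mathcal R$, by Eq. (3.2) and $t=4j_Lw_R\sin k$.

To bound the frequencies above $\Omega$, note that $\mathrm{Im}(G_{nN}^*G_{n+1,N})=-I_L|G_{1N}|^2$ for every $n<N$, by the three-term recursion. Thus $\mathcal T\le2I_R(|G_{nN}|^2+|G_{n+1,N}|^2)$. Taking $n$ at the center of the chain and using Eq. (2.6), we see that these frequencies contribute $O(e^{-cN})$.

The same change of path now gives

$$
J_N=J_\infty-\frac1\pi\int_0^{\kappa_0}
\frac{\Delta E(is)\cosh(\kappa/2)\,\mathrm{Im}\,t}{e^{2\kappa(M-\ell_L-\ell_R)}-1}\,d\kappa+O(e^{-cN}),
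\tag{3.10}
$$

where $J_\infty=(2\pi)^{-1}\int_0^2t\,\Delta E\,d\omega$. For identical Ohmic reservoirs $t=2g\omega\sin k/(1+g^2\omega^2)$, and $J_\infty$ agrees with Refs. [1,6].

## IV. DEPENDENCE ON THE TYPES OF RESERVOIRS

### A. Scaling form of the profile

For large $D$, the integral in Eq. (3.8) is dominated by small $\kappa$. Suppose that

$$
\mathrm{Im}\,w_a(i\kappa)=A_a\kappa^{\sigma-1}+o(\kappa^{\sigma-1}),\qquad\sigma>1 .
$$

We have $\Delta E(is)=\Delta T+O(\kappa^2)$. Concavity of $1-e^{-y}$ gives $F(p,q)=F(n,M-n)[1+O(\kappa+1/D)]$, and likewise for $F(q,p)$. Both functions are at most $e^{-2\kappa(D-1)}$. Replacing each factor by its leading form and extending the integral to infinity therefore costs $o(D^{-\sigma})$, uniformly in $N$.

Expanding the denominator of $F$ as a geometric series, we find

$$
\int_0^\infty\kappa^{\sigma-1}F(n,M-n)\,d\kappa=\frac{\Gamma(\sigma)}{(2M)^\sigma}Z(\xi),\qquad
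Z(\xi)=\zeta(\sigma,\xi)-\zeta(\sigma),
$$

with $\xi=n/M$. Hence

$$
\Theta_n-\Theta_b=\frac{\Delta T}{\pi}\frac{\Gamma(\sigma)}{(2M)^\sigma}
\big[A_LZ(1-\xi)-A_RZ(\xi)\big]+o(D^{-\sigma}).
\tag{4.1}
$$

It remains to find $\sigma$ and $A_a$. On the left side of $\mathcal R$ we have $z=e^{-\kappa}$ and

$$
Q_a=\rho_a\left[1+\frac{2iI_a(is)}{z+\psi_a}\right],\qquad
\tau_a=\frac{4iI_a(is)\sinh\kappa}{Q_a}.
\tag{4.2}
$$

The factor $\rho_a=(1+\psi_az)(1+\psi_a/z)$ is real and tends to $1$ as $\kappa\to0$.

### B. Identical reservoirs

Here $w_L=w_R=w=(1+t)/2$ and $1/t=2/\tau-1$. Equation (4.2) gives exactly

$$
\mathrm{Im}\,t=-|t|^2\,\mathrm{Im}\frac1t=\frac{\rho\,|t|^2}{2|I(is)|^2\sinh\kappa}\,\mathrm{Re}\,I(is).
$$

Since $|t|=2\kappa|I(is)|\,[1+o(1)]$, it follows that

$$
\mathrm{Im}\,w=\kappa\,\mathrm{Re}\,I(is)\,[1+o(1)].
\tag{4.3}
$$

If $f(\omega)=\sum_jf_j\omega^j$, then

$$
\mathrm{Re}\,I(is)=g\sum_{j\ge0}f_j\cos\frac{\pi(\alpha+j)}2\,s^{\alpha+j}.
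$$

This series vanishes identically exactly when $\alpha$ is an odd integer and $f$ is even. In that case Eq. (3.8) gives $\Theta_n-\Theta_b=O(e^{-cD})$.

In every other case the series has a leading term $As^\beta$ with $A\ne0$, and Eq. (4.1) becomes

$$
\Theta_n-\Theta_b=-\frac{A\,\Delta T}{\pi}\frac{\Gamma(\beta+2)}{(2M)^{\beta+2}}
\big[\zeta(\beta+2,\xi)-\zeta(\beta+2,1-\xi)\big]+o(D^{-\beta-2}).
\tag{4.4}
$$

Unless $\alpha$ is odd, $\beta=\alpha$ and $A=g\cos(\pi\alpha/2)$, which proves Eq. (1.1). The amplitude is exactly linear in $g$, however strong the coupling.

Thus *the boundary layer is exponential if and only if $I$ is the restriction of an odd function analytic at $\omega=0$.* The strictly Ohmic and Drude reservoirs satisfy this condition. The common choice $g\omega e^{-\omega/\omega_c}$ does not. It has $A=g/\omega_c$ and $\beta=2$, and so an $n^{-4}$ tail.

We can also determine the sign of the local gradient when $A\Delta T\neq0$. For identical reservoirs,

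$$
F(q,p)-F(p,q)=\frac{\sinh\kappa(2n-M)}{\sinh\kappa(M-2\ell)},
$$

and therefore

$$
\Theta_{n+1}-\Theta_n=\frac2\pi\int_0^{\kappa_0}\Delta E\;\mathrm{Im}\,w\;\sinh\kappa\;
\frac{\cosh\kappa(2n+1-M)}{\sinh\kappa(M-2\ell)}\,d\kappa+O(e^{-cD}).
$$

Choose $\kappa_0$ so small that $\Delta E\,\mathrm{Im}\,w$ has the sign of $A\Delta T$ and modulus at least $c\kappa^{\beta+1}$. The last fraction is at least $e^{-\kappa(2D+1)}$. The integral then dominates the remainder, and we obtain

$$
\mathrm{sgn}(A\Delta T)\,(\Theta_{n+1}-\Theta_n)\ge c\,D^{-\beta-3}\qquad(D\ge D_0).
\tag{4.5}
$$

Thus *for $0<\alpha<1$ the profile increases strictly from the hot side to the cold side, except possibly within a distance $D_0$ of the ends, where $D_0$ is independent of $N$.* The gradient is small, but energy flows up it through the entire interior of the chain. For $1<\alpha<3$ the profile decreases strictly. For $3<\alpha<5$ the inversion returns, and the pattern repeats with period four.

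### C. Different reservoirs

Let $\delta=\alpha_R-\alpha_L>0$; the opposite case follows by reflection. Put $y=\tau_R/\tau_L$, so that $w_L=1/(1+y-\tau_R)$ and $w_R=yw_L$. By Eq. (4.2),

$$
y=\frac{g_R}{g_L}e^{i\pi\delta/2}\kappa^\delta\,[1+o(1)],\qquad \tau_R=o(\kappa^\delta).
$$

Hence

$$
\sigma=1+\delta,\qquad A_R=-A_L=\frac{g_R}{g_L}\sin\frac{\pi\delta}{2}.
\tag{4.6}
$$

Next let the two spectral densities be proportional, with a common exponent $\alpha$ and $g_L\ne g_R$. Then $y=(g_R/g_L)Q_L/Q_R$ tends to $g_R/g_L$, and Eq. (4.2) gives

$$
\mathrm{Im}(Q_L/Q_R)=2(g_L-g_R)\cos(\pi\alpha/2)\,\kappa^\alpha+o(\kappa^\alpha).
$$

Both $\tau_R$ and $t=w_L+w_R-1$ are $O(\kappa^{1+\alpha})$. Hence

$$
\sigma=1+\alpha,\qquad A_R=-A_L=\frac{2g_Lg_R(g_L-g_R)}{(g_L+g_R)^2}\cos\frac{\pi\alpha}2 .
\tag{4.7}
$$

In both cases Eq. (4.1) becomes

$$
\Theta_n-\Theta_b=-\frac{A_R\Delta T}{\pi}\frac{\Gamma(\sigma)}{(2M)^\sigma}
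\big[\zeta(\sigma,\xi)+\zeta(\sigma,1-\xi)-2\zeta(\sigma)\big]+o(D^{-\sigma}).
\tag{4.8}
$$

The bracket is at least $(1-2^{-\sigma})(M/D)^\sigma$. If $A_R\Delta T\ne0$, the deviation therefore has one sign at all sites with $D\ge D_0$.

Thus *at any coupling, both boundary layers bend toward the temperature of the reservoir with the larger exponent when $0<\delta<2$, and away from it when $2<\delta<4$.* This proves the first observation of STM in the former range and shows that it fails in the latter.

These statements also apply to the quantum local temperature of STM. They define $T_n$ by equating $\Theta_n$ with its equilibrium value in the isolated chain,

$$
\frac2M\sum_{l=1}^N\sin^2\frac{\pi ln}{M}\;E\Big(2\sin\frac{\pi l}{2M}\Big),
$$

where $E$ is evaluated at temperature $T$. Because $E$ is analytic and periodic in $k$, this sum equals $\varphi(T)+O(e^{-cD})$ locally uniformly in $T>0$, with $\varphi=\pi^{-1}\int_0^\pi E\,dk$. The function $\varphi$ has a positive derivative. Hence all the signs above hold for $T_n$, and the amplitudes are divided by $\varphi'(T_b)$, where $\varphi(T_b)=\Theta_b$.

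### D. Finite-size correction to the flux

Let $\alpha_*$ be the larger exponent and $g_*$ the corresponding amplitude. For equal exponents, put $g_*=g_Lg_R/(g_L+g_R)$. From $1/t=1/\tau_L+1/\tau_R-1$ we get $t=4g_*k^{1+\alpha_*}[1+o(1)]$. Inserting this into Eq. (3.10) gives

$$
J_N-J_\infty=-\frac{4g_*\Delta T}{\pi}\cos\frac{\pi\alpha_*}2\,
\frac{\Gamma(\alpha_*+2)\,\zeta(\alpha_*+2)}{(2M)^{\alpha_*+2}}+o(M^{-\alpha_*-2}).
\tag{4.9}
$$

Thus for $\Delta T>0$ the flux approaches its ballistic value from below when both reservoirs are sub-Ohmic, and from above when $1<\alpha_*<3$.

## V. THE FIRST SITES OF A LONG CHAIN

### A. Limiting profile

We now take the classical case, in which $T_n=\Theta_n=T_L-\Delta T\int d\mu_n^R$, and let $N\to\infty$ at fixed $n\ge1$.

We use Eqs. (3.6) and (3.7) in the form containing $\Psi_1$, and change the path as before. On the top side $|\Psi_1|\le C|v|\to0$. On the left side $|\Psi_1|\le CF(q,p)\le Ce^{-2\kappa(N-n)}$. The contribution of $\Psi_1$ therefore vanishes in the limit.

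On compact subsets of $[\Omega,\infty)$, Eq. (3.1) shows that $G_{nN}\to0$ uniformly. No weight escapes to infinite frequency, because $G_{nn}(is)\ge(s^2+2+\psi_L+\psi_R)^{-1}$ implies

$$
\mu_n\big((s,\infty)\big)\le2\,[1-s^2G_{nn}(is)]\le\frac{2(2+\psi_L+\psi_R)}{s^2},
$$

which tends to zero as $s\to\infty$, uniformly in $N$. We conclude that

$$
\lim_{N\to\infty}T_n=T_L-\frac{\Delta T}{2\pi}\int_0^\pi w_R\,\big|1+r_Le^{2ink}\big|^2dk .
\tag{5.1}
$$

For identical reservoirs $w=1/(1+|r|^2)$. Writing the limit as $(T_L+T_R)/2+\theta_n\Delta T$ and putting $\Sigma'=\mathrm{Re}\,\Sigma$, we obtain

$$
\begin{aligned}
\theta_n&=-\frac1\pi\int_0^\pi\frac{\mathrm{Re}\,u}{1+|u|^2}\,dk\\
&=\frac1{2\pi}\int_0^\pi\frac{\cos2nk-2\Sigma'\cos(2n-1)k+|\Sigma|^2\cos(2n-2)k}{1-2\Sigma'\cos k+|\Sigma|^2}\,dk .
\end{aligned}
\tag{5.2}
$$

Inversion at site $n$ means $\theta_n<0$. For $\Sigma=ig\omega$ this formula gives

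$$
\theta_n=\tfrac12\delta_{n1}-\tfrac12(1-\eta)^2\eta^{2n-2},\qquad \eta+\eta^{-1}=2+g^{-2},\quad 0<\eta<1,
\tag{5.3}
$$

which is the RLL profile [1].

### B. A universal bound on the inversion

By Eq. (3.1), the density of $\mu_n$ in the band is $\pi^{-1}\mathrm{Re}[(1+u)(1+v)/(1-uv)]$ per unit $k$. On a compact subset of $(0,\pi)$, the expansion in powers of $v$ converges uniformly. The Riemann–Lebesgue lemma removes every term containing $v$ as $N\to\infty$, leaving $(1+\mathrm{Re}\,u)/\pi$. Since $\mu_n$ has total mass one,

$$
\int_0^\pi\mathrm{Re}\,u\,dk\le0 .
$$

For $|u|\le1$ we also have

$$
\frac{\mathrm{Re}\,u}{1+|u|^2}\le\frac{\sqrt2-1}4+\frac{\sqrt2+1}4\,\mathrm{Re}\,u .
$$

Indeed, put $b=\mathrm{Re}\,u$. For $b\le0$ the left side is at most $b/2$, which suffices because $b\ge-1$. For $b\ge0$ it is at most $b/(1+b^2)$, and the claim reduces to $(1+b)/(1+b^2)\le(\sqrt2+1)/2$, with equality at $b=\sqrt2-1$.

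Integrating over $k$ gives

$$
\theta_n\ge-\frac{\sqrt2-1}{4}.
\tag{5.4}
$$

Thus *in the long classical chain, no pair of identical reservoirs satisfying the assumptions of Sec. II inverts the temperature of any site by more than $(\sqrt2-1)|\Delta T|/4$.* For comparison, the largest inversion allowed by Eq. (5.3) is $|\Delta T|/32$.

### C. Weak coupling

Multiply both spectral densities by a factor tending to zero. Then $r_L\to-1$ and $w_R\to I_R/(I_L+I_R)$, and by dominated convergence Eq. (5.1) tends to the classical profile of STM. This profile is thus also obtained when the long-chain limit is taken first. It satisfies

$$
T_n-T_b=\frac{\Delta T}\pi\int_0^\pi w_R\cos2nk\,dk .
$$

Let $I_R/I_L=\gamma\omega^\delta$ with $0<\delta<2$. As a function of $\omega^2$, the weight $w_R$ has the standard Stieltjes representation

$$
w_R=\int_0^\infty\frac{\omega^2}{\omega^2+y}\;
\frac{\gamma y^{\delta/2}\sin(\pi\delta/2)}{\pi y\,|1+\gamma y^{\delta/2}e^{i\pi\delta/2}|^2}\,dy .
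$$

For $\delta=2$ it is the single term with $y=1/\gamma$. Every nonconstant cosine coefficient of $\omega^2/(\omega^2+y)=1-y/(2+y-2\cos k)$ is negative. Hence in this limit the rule of STM holds at *every* site $n\ge1$ for $0<\delta\le2$.

Finally, take identical reservoirs with $I=g\omega^\alpha$ and $0<\alpha<2$, for which $\Sigma=g\omega^\alpha[i-\cot(\pi\alpha/2)]$. Expanding Eq. (5.2) gives

$$
\theta_n=-\frac1\pi\int_0^\pi\Sigma'\sin k\,\sin2nk\,dk+O(g^2).
$$

For integers $j\ge1$,

$$
\int_0^\pi\omega^\alpha\cos jk\,dk=-\sin\frac{\pi\alpha}2\,\frac{\Gamma(\alpha+1)\Gamma(j-\alpha/2)}{\Gamma(j+1+\alpha/2)},
$$

and therefore

$$
\theta_n=-\frac g\pi\cos\frac{\pi\alpha}2\;\Gamma(\alpha+2)\,
\frac{2n\,\Gamma(2n-1-\alpha/2)}{\Gamma(2n+2+\alpha/2)}+O(g^2).
\tag{5.5}
$$

For large $n$ this agrees with Eq. (1.1). The term of first order in $g$ comes entirely from $\mathrm{Re}\,\Sigma$. This is the principal-value part dropped in the master equation of Ref. [3], whose profile has no first-order correction.

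The function $\theta_2/g$ is analytic near $(\alpha,g)=(1,0)$. At $g=0$, Eq. (5.5) shows that it equals $\frac{64}{3465}(\alpha-1)+O((\alpha-1)^2)$. At $\alpha=1$, Eq. (5.3) shows that it equals $-g^3/2+O(g^5)$. By the implicit function theorem, for small $g$ it has a single zero near $\alpha=1$. Thus the inversion at the second particle disappears at

$$
\alpha_c(g)=1+\frac{3465}{128}\,g^3+O(g^4).
\tag{5.6}
$$

## VI. SUMMARY AND DISCUSSION

We have found how the stationary profile and flux of the clamped harmonic chain depend on the spectral densities at arbitrary coupling. Equations (3.8) and (3.10) reduce the problem to the behavior of the reservoirs at small imaginary frequency.

The resulting boundary layers are generically algebraic. They decay as $n^{-2-\alpha}$ for identical reservoirs, as $n^{-1-\alpha}$ for reservoirs differing only in strength, and as $n^{-1-\delta}$ for different exponents. In each case the shape across the chain is a combination of Hurwitz zeta functions. The amplitudes for $\langle p_n^2\rangle$ do not contain $\hbar$, because the tails are carried by phonons of vanishing frequency.

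The results also account for the two numerical observations of STM. The rule for different exponents is correct for $0<\delta<2$ and is reversed for $2<\delta<4$. For identical reservoirs, the inversion far from the ends is lost exactly at $\alpha=1$, at every coupling. At the second particle and for small coupling, the threshold lies slightly above one, as in Eq. (5.6). That equation refers to the Hamiltonian model, so it need not reproduce the value $1.04$ obtained from the master equation.

Our estimates are uniform in $n$ and $N$, but not in the other parameters. In particular, $D_0$ may grow at low temperature or when an amplitude is close to zero. We do not know whether the constant in Eq. (5.4) is optimal. Free ends change the reflection amplitude at zero frequency and require a separate analysis.
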